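\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,bm}
\numberwithin{equation}{section}

\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pr}{\bm{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}

\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}

\begin{document}

\title[The functional model of $\Gamma$-contractions]{A Short Proof of
the Functional Model of $\Gamma$-contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S,P)$ be a commuting pair of operators having the symmetrized
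bidisc as a spectral set, with $P$ completely non-unitary. A theorem
of Sarkar represents $S$, in a unique way, as the compression of an
operator $(A+A^*M_z)\oplus U$ to the Sz.-Nagy--Foias model space of
$P$. We give a short proof directly from the definition of a spectral
set. The sequence
\[
I,\quad \tfrac12 S,\quad P,\quad \tfrac12 SP,\quad P^2,\quad
\tfrac12 SP^2,\quad\ldots
\]
turns out to be the moment sequence of a single unitary operator $N$.
On the subspace generated by the even powers of $N$, the operator $N^2$
is the minimal isometric dilation of $P$, and the compression of $2N$
is the required lifting of $S$. No earlier result on
$\Gamma$-contractions is assumed, and no operator equation has to be
solved.
\end{abstract}

\maketitle

\section{Introduction}

One of the classical proofs of Sz.-Nagy's dilation theorem starts from
the observation that $(I+\lambda P)(I-\lambda P)^{-1}$ has positive
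real part whenever $P$ is a contraction and $\lambda$ lies in the open
unit disc $\D$. It follows that the powers of $P$ form a positive
definite sequence, and hence are the moments of a unitary operator
\cite[Sections I.7 and I.8]{NF}. The purpose of this note is to show
that the same one-variable argument, applied to a different function,
gives the model theory of the symmetrized bidisc
\[
\Gamma=\{(z_1+z_2,z_1z_2): |z_1|\le 1,\ |z_2|\le 1\}.
\]

Commuting operators $S,P$ on a Hilbert space $\clh$ form a
\textit{$\Gamma$-contraction} if
\[
\|q(S,P)\|\le \sup_{\Gamma}|q| \qquad (q\in\mathbb{C}[s,p]).
\]
Agler and Young \cite{AY1,AY2} proved that such a pair dilates to a
$\Gamma$-isometry, and they determined the structure of
$\Gamma$-isometries. Bhattacharyya, Pal and Shyam Roy \cite{BPR} showed
that the dilation can be placed, uniquely, on the minimal isometric
dilation space of $P$. Bhattacharyya and Pal \cite{BP} gave a
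functional model when $P^{*n}\to0$ strongly. Sarkar
\cite[Theorems 4.2 and 5.6]{Sa} obtained the model for every completely
non-unitary $P$: on the Sz.-Nagy--Foias space $\clq_P$,
\[
S=\pr_{\clq_P}\big((A+A^*M_z)\oplus U\big)|_{\clq_P},
\]
where $A$ has numerical radius at most one, $U$ is the first member of
a $\Gamma$-unitary, and both are unique. This is the theorem we
reprove. It is stated in full as Theorem \ref{main}.

The proofs known to us follow two routes. That of \cite{Sa} takes the
Agler--Young dilation theorem as given, factors the dilation through
the Sz.-Nagy--Foias space, and proves the uniqueness of $A$ and of $U$
by separate arguments. The other route, which is the shortest complete
one we know, is that of \cite{BPR}. One first solves the
\textit{fundamental equation}
\[
S-S^*P=(I-P^*P)^{1/2}F(I-P^*P)^{1/2},
\]
using the operator Fej\'er--Riesz theorem. One then builds an infinite
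operator matrix from $F$, verifies its algebraic relations, and bounds
its norm through its spectral radius and hyponormality. The structure
theorem for $\Gamma$-isometries converts the result into the model. The
later constructions in \cite{Pal}, and those for related domains in
\cite{BS,MPP}, also rest on fundamental operators.

Here all these steps, apart from the elementary structure theorem, are
replaced by one formula. The function
\[
f_\lambda(s,p)=\frac{1+\lambda s+\lambda^2p}{1-\lambda^2p}
\qquad(\lambda\in\D)
\]
has positive real part on $\Gamma$. Its Taylor coefficients in
$\lambda$, evaluated at $(S,P)$, are therefore given by the moments of
a unitary $N$, and the dilation is
\[
(W,V)=\big(2\pr_\clk N|_\clk,\ N^2|_\clk\big),\qquad
\clk=\bigvee_{n\ge0}N^{2n}\clh .
\]
The bound $\|W\|\le2$ and the relation $W=W^*V$ can be read off from
this formula, and the shift part and the unitary part of the model are
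obtained together.

The ingredients have earlier sources. The function $f_\lambda$ is a
Cayley transform of the function $(2\alpha^2p-\alpha s)/(2-\alpha s)$,
$\alpha=-\lambda$, on which the theory of Agler and Young is built. The
square root is suggested by the known parametrization
$(2x\zeta,\zeta^2)$, $-1\le x\le1$, $|\zeta|=1$, of the distinguished
boundary of $\Gamma$ (see \cite[Section 1]{BPR}). The two lemmas of
Section 2 are also known, and we prove them so that the whole argument
is on the page. Our contribution is Theorem \ref{root} and its use in
constructing the dilation, which we have not found in the literature.

Section 2 contains the background. In Section 3 we construct $N$ and
the dilation. In Section 4 we prove uniqueness and deduce the model.
Section 5 collects some consequences and remarks. Hilbert spaces are
complex and separable throughout.

\section{Preliminaries}

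We write $\pr_\clh$ for the orthogonal projection onto a subspace
$\clh$, and $w(A)=\sup_{\|h\|\le1}|\la Ah,h\ra|$ for the numerical
radius. Besides the spectral theorem, the Wold decomposition and the
description of the commutant of the shift, the only result we quote is
Theorem \ref{NF} below. It serves to identify the space on which the
model acts.

A \textit{minimal isometric dilation} of a contraction $P$ on $\clh$ is
an isometry $V$ on a space $\clk\supseteq\clh$ such that
$V^*|_\clh=P^*$ and $\clk=\bigvee_{n\ge0}V^n\clh$. The first condition
is equivalent to $\pr_\clh V=P\pr_\clh$, and it gives
\begin{equation}\label{gram}
\la V^mh,V^nk\ra=\la P^{m-n}h,k\ra\qquad(m\ge n,\ h,k\in\clh).
\end{equation}
Hence any two minimal isometric dilations $V,V'$ are unitarily
equivalent by the map $V^nh\mapsto V'^nh$, which fixes $\clh$. The
second condition makes $\clh+V\clk$ dense in $\clk$, so that for
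$x\in\clk$
\begin{equation}\label{test}
\pr_\clh x=0\ \text{ and }\ V^*x=0\quad\Longrightarrow\quad x=0.
\end{equation}

Put $D_P=(I-P^*P)^{1/2}$ and $\cld_P=\overline{\operatorname{ran}}\,D_P$,
and let
\begin{gather*}
\Theta_P(z)=\big[-P+zD_{P^*}(I-zP^*)^{-1}D_P\big]\big|_{\cld_P},\\
\Delta_P(t)=\big(I-\Theta_P(e^{it})^*\Theta_P(e^{it})\big)^{1/2},\qquad
\clr_P=\overline{\Delta_PL^2_{\cld_P}(\T)},\\
\clh_P=H^2_{\cld_{P^*}}(\D)\oplus\clr_P,\qquad
\clq_P=\clh_P\ominus\{\Theta_Pf\oplus\Delta_Pf: f\in H^2_{\cld_P}(\D)\}.
\end{gather*}
Multiplication by $e^{it}$ on $\clr_P$ is a unitary operator, denoted
by $M_{e^{it}}$.

\begin{Theorem}[Sz.-Nagy and Foias {\cite[Chapter VI]{NF}}]\label{NF}
If $P$ is a completely non-unitary (c.n.u.) contraction on $\clh$, then
$\clh$ can be unitarily identified with $\clq_P$ in such a way that
$M_z\oplus M_{e^{it}}$ on $\clh_P$ is a minimal isometric dilation of
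$P$.
\end{Theorem}

We always make this identification when $P$ is c.n.u. Next comes the
classical theorem of Herglotz and Naimark (cf.\
\cite[Sections I.7 and I.8]{NF}).

\begin{Lemma}\label{HN}
Let $(T_n)_{n\ge1}$ be a bounded sequence in $\clb(\clh)$ such that
$F(\lambda)=I+2\sum_{n\ge1}\lambda^nT_n$ satisfies $\re F(\lambda)\ge0$
for all $\lambda\in\D$. Then there is a unitary $N$ on a space
$\cll\supseteq\clh$ with $\pr_\clh N^n|_\clh=T_n$ for all $n\ge1$.
\end{Lemma}

\begin{proof}
Set $T_0=I$ and $T_{-n}=T_n^*$. For a finitely supported sequence
$(h_m)_{m\in\mathbb Z}$ in $\clh$ let $g(t)=\sum_me^{-imt}h_m$. Then,
for $0<r<1$,
\[
\sum_{m,n}r^{|m-n|}\la T_{m-n}h_m,h_n\ra
=\frac1{2\pi}\int_0^{2\pi}\la \re F(re^{it})\,g(t),g(t)\ra\,dt\ge0 .
\]
Letting $r\to1$, we see that $\sum_{m,n}\la T_{m-n}h_m,k_n\ra$ is a
semi-inner product on such sequences. Factor out the null vectors and
complete to obtain $\cll$. Embed $\clh$ as the sequences supported at
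$0$, and let $N$ be the forward shift.
\end{proof}

The distinguished boundary of $\Gamma$ is
$b\Gamma=\{(z_1+z_2,z_1z_2):|z_1|=|z_2|=1\}$. Equivalently,
\begin{equation}\label{bG}
(s,p)\in b\Gamma\quad\Longleftrightarrow\quad
|p|=1,\quad s=\bar sp,\quad |s|\le2 .
\end{equation}
Indeed, if $p=\zeta^2$ with $|\zeta|=1$, the last two conditions say
that $\bar\zeta s=2\cos\theta$ for some real $\theta$, that is,
$s=\zeta e^{i\theta}+\zeta e^{-i\theta}$.

A \textit{$\Gamma$-unitary} is a commuting pair of normal operators
with joint spectrum in $b\Gamma$. A \textit{$\Gamma$-isometry} is the
restriction of a $\Gamma$-unitary to a joint invariant subspace. A
\textit{minimal $\Gamma$-isometric dilation} of $(S,P)$ is, as in
\cite{BPR}, a $\Gamma$-isometry $(W,V)$ such that $V$ is a minimal
isometric dilation of $P$ and $W^*|_\clh=S^*$.

By the Wold decomposition, the next lemma applies to every isometry.

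\begin{Lemma}[Agler and Young \cite{AY2}]\label{structure}
Let $V=M_z\oplus M$ on $\clk=H^2_\cle(\D)\oplus\clr$, where $M$ is
unitary. For $W\in\clb(\clk)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $WV=VW$, $W=W^*V$ and $\|W\|\le2$;
\item[(ii)] $W=(A+A^*M_z)\oplus U$, where $A\in\clb(\cle)$,
$w(A)\le1$, and $(U,M)$ is a $\Gamma$-unitary;
\item[(iii)] $(W,V)$ is a $\Gamma$-isometry.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $V$ is unitary, (i) implies that $W^*=V^*W$ commutes with $W$. So,
by \eqref{bG} and the spectral theorem, the $\Gamma$-unitaries are
exactly the pairs that satisfy (i) and have a unitary second member.
Note also that for $A\in\clb(\cle)$
\begin{equation}\label{nr}
\sup_t\|A+A^*e^{it}\|=\sup_t\|e^{-it/2}A+e^{it/2}A^*\|=2w(A).
\end{equation}

(i)$\Rightarrow$(ii). The space $\clr=\bigcap_nV^n\clk$ is invariant
under $W$ and $V^*$, hence under $W^*=V^*W$. Thus $W=M_\varphi\oplus U$,
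where $(U,M)$ is a $\Gamma$-unitary and $\varphi(z)=\sum_{n\ge0}A_nz^n$
is bounded by $2$. Applying $M_\varphi^*=M_z^*M_\varphi$ to a constant
$\eta\in\cle$ gives $A_0^*\eta=\sum_{n\ge1}z^{n-1}A_n\eta$. Hence
$\varphi(z)=A_0+A_0^*z$, and $w(A_0)\le1$ by \eqref{nr}.

(ii)$\Rightarrow$(iii). The pair
$\big((A+A^*M_{e^{it}})\oplus U,\ M_{e^{it}}\oplus M\big)$ on
$L^2_\cle(\T)\oplus\clr$ extends $(W,V)$. It satisfies (i), by
\eqref{nr}, and its second member is unitary.

(iii)$\Rightarrow$(i). The relation $W=W^*V$ says that
$\la Wx,y\ra=\la Vx,Wy\ra$ for all $x,y$. So all three conditions in
(i) pass to joint invariant subspaces.
\end{proof}

\section{A square root dilation of $\Gamma$-contractions}

We now show that a $\Gamma$-contraction is encoded by one unitary
operator, whose square dilates $P$.

\begin{Theorem}\label{root}
Let $(S,P)$ be a $\Gamma$-contraction on $\clh$. There is a unitary $N$
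on a space $\cll\supseteq\clh$ such that
\begin{equation}\label{moments}
\pr_\clh N^{2n}|_\clh=P^n,\qquad
2\,\pr_\clh N^{2n+1}|_\clh=SP^n\qquad(n\ge0).
\end{equation}
\end{Theorem}

\begin{proof}
Fix $\lambda\in\D$. For $(s,p)=(z_1+z_2,z_1z_2)\in\Gamma$, the numbers
$a=\lambda z_1$ and $b=\lambda z_2$ lie in $\D$, and
\[
f_\lambda(s,p):=\frac{1+\lambda s+\lambda^2p}{1-\lambda^2p}
=\frac{(1+a)(1+b)}{1-ab}
=2\left(\frac{1-a}{1+a}+\frac{1-b}{1+b}\right)^{-1}.
\]
Therefore $\re f_\lambda>0$ on $\Gamma$.

By hypothesis, $q\mapsto q(S,P)$ extends to a contractive unital
homomorphism on the uniform closure of the polynomials on $\Gamma$.
Expanding the denominator in a geometric series shows that $f_\lambda$
belongs to this algebra and that its image is
\[
F(\lambda)=I+2\sum_{n\ge1}\lambda^{2n}P^n
+\sum_{n\ge0}\lambda^{2n+1}SP^n .
\]
For $t\ge0$ we have $|e^{-tf_\lambda}|\le1$ on $\Gamma$, so
$\|e^{-tF(\lambda)}h\|^2\le\|h\|^2$ for $h\in\clh$. Differentiating at
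$t=0$ gives $\re F(\lambda)\ge0$. Since $\|P\|\le1$, Lemma \ref{HN}
applies with $T_{2n}=P^n$ and $T_{2n+1}=\frac12SP^n$.
\end{proof}

The dilation of $(S,P)$ is obtained from $N$ by a compression.

\begin{Theorem}\label{lift}
Let $(S,P)$ be a $\Gamma$-contraction on $\clh$, and let $V$ on $\clk$
be a minimal isometric dilation of $P$. There is $W\in\clb(\clk)$ such
that $(W,V)$ is a $\Gamma$-isometry and $W^*|_\clh=S^*$.
\end{Theorem}

\begin{proof}
All minimal isometric dilations of $P$ are equivalent, so it is enough
to treat one of them. With $N$ as in Theorem \ref{root}, define
\[
\clk=\bigvee_{n\ge0}N^{2n}\clh,\qquad V=N^2|_\clk,\qquad
W=2\,\pr_\clk N|_\clk .
\]
Then $V$ is an isometry and $\|W\|\le2$. By \eqref{moments}, for
$h\in\clh$ and $n\ge0$,
\begin{align*}
\pr_\clh V(V^nh)&=P^{n+1}h=P\pr_\clh(V^nh),\\
\pr_\clh W(V^nh)&=SP^nh=S\pr_\clh(V^nh).
\end{align*}
Hence $\pr_\clh V=P\pr_\clh$ and $\pr_\clh W=S\pr_\clh$ on $\clk$. In
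other words, $V$ is a minimal isometric dilation of $P$ and
$W^*|_\clh=S^*$.

For $x,y\in\clk$,
\[
\la Vx,Wy\ra=2\la N^2x,Ny\ra=2\la Nx,y\ra=\la Wx,y\ra .
\]
Thus $W^*V=W$, and so $V^*W=W^*$. Finally,
\begin{align*}
V^*(WV-VW)&=W^*V-W=0,\\
\pr_\clh(WV-VW)&=(SP-PS)\pr_\clh=0,
\end{align*}
so $WV=VW$ by \eqref{test}. By Lemma \ref{structure}, $(W,V)$ is a
$\Gamma$-isometry.
\end{proof}

\section{The representation and its uniqueness}

A single argument gives the uniqueness of both parts of the model. It
does not require $\clh$ to be invariant under the adjoints of the
operators being compared.

\begin{Proposition}\label{unique}
Let $V$ on $\clk$ be a minimal isometric dilation of a contraction $P$
on $\clh$. If $(W_1,V)$ and $(W_2,V)$ are $\Gamma$-isometries and
$\pr_\clh W_1|_\clh=\pr_\clh W_2|_\clh$, then $W_1=W_2$.
\end{Proposition}

\begin{proof}
By Lemma \ref{structure}, $Z=W_1-W_2$ commutes with $V$ and satisfies
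$V^*Z=Z^*$. For $h\in\clh$ we have $\pr_\clh Zh=0$, so
\[
\pr_\clh ZV^nh=P^n\pr_\clh Zh=0\qquad(n\ge0).
\]
Thus $\pr_\clh Z=0$, that is, $Z^*|_\clh=0$. Then $V^*Zh=Z^*h=0$, and
\eqref{test} gives $Zh=0$. Consequently $ZV^nh=V^nZh=0$ for all $n$,
and $Z=0$.
\end{proof}

We can now prove the model theorem. Call $(A,U)$ \textit{admissible}
for $P$ if $A\in\clb(\cld_{P^*})$, $w(A)\le1$, and $(U,M_{e^{it}})$ is
a $\Gamma$-unitary on $\clr_P$.

\begin{Theorem}[Sarkar \cite{Sa}]\label{main}
Let $(S,P)$ be a $\Gamma$-contraction on $\clh=\clq_P$, with $P$ c.n.u.
\begin{enumerate}
\item[(i)] There is exactly one admissible pair $(A,U)$ such that
\begin{equation}\label{model}
S=\pr_{\clq_P}\big((A+A^*M_z)\oplus U\big)|_{\clq_P}.
\end{equation}
\item[(ii)] The pair
$\big((A+A^*M_z)\oplus U,\ M_z\oplus M_{e^{it}}\big)$ on $\clh_P$ is a
minimal $\Gamma$-isometric dilation of $(S,P)$, and every other one is
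unitarily equivalent to it.
\item[(iii)] Let $(\tilde A,\tilde U)$ be admissible, and let
$\tilde S$ be the corresponding compression in \eqref{model}. If
$(\tilde S,P)$ is unitarily equivalent to $(S,P)$, then
$\tilde A\cong A$ and $\tilde U\cong U$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem \ref{NF}, $V=M_z\oplus M_{e^{it}}$ is a minimal isometric
dilation of $P$. By Lemma \ref{structure}, the operators $W$ for which
$(W,V)$ is a $\Gamma$-isometry are exactly the operators
$(A+A^*M_z)\oplus U$ with $(A,U)$ admissible. Here $A$ is the
compression of $W$ to $\ker V^*=\cld_{P^*}$, and $U=W|_{\clr_P}$. So
Theorem \ref{lift} and Proposition \ref{unique} give (i) and the first
assertion of (ii). Any other minimal $\Gamma$-isometric dilation can be
carried to $\clh_P$ by a unitary that fixes $\clh$ and turns its second
member into $V$. Its first member then becomes $W$, by Proposition
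\ref{unique}. This proves (ii).

For (iii), let $\tau$ be a unitary on $\clq_P$ with $\tau P=P\tau$ and
$\tau S\tau^*=\tilde S$. By \eqref{gram}, the map
$V^nh\mapsto V^n\tau h$ extends $\tau$ to a unitary $T$ on $\clh_P$
commuting with $V$. Then $(TWT^*,V)$ is a $\Gamma$-isometry, and
$TWT^*$ compresses to $\tilde S$. By Proposition \ref{unique},
\[
TWT^*=(\tilde A+\tilde A^*M_z)\oplus\tilde U .
\]
Since $T$ is a unitary commuting with $V$, both $\ker V^*$ and
$\clr_P=\bigcap_nV^n\clh_P$ reduce $T$. The restrictions of $T$ to
these spaces carry $A$ to $\tilde A$ and $U$ to $\tilde U$.
\end{proof}

\section{Concluding Remarks}

Below, $V=M_z\oplus M_{e^{it}}$ and $\clh=\clq_P$.

\medskip
\noindent\textsf{(I) The fundamental equation.}
The operator $A$ can be computed from $(S,P)$. Let $W$ be the lifting
in Theorem \ref{main}, and let $E=I-VV^*$ be the projection onto
$\cld_{P^*}$. Since $EWV=EVW=0$, we have
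\[
W-VW^*=EW=EWE .
\]
In the Sz.-Nagy--Foias identification, $Eh=D_{P^*}h$ for $h\in\clh$.
Compressing to $\clh$ therefore gives
\begin{equation}\label{fund}
S-PS^*=D_{P^*}AD_{P^*}.
\end{equation}
So $A^*$ is the fundamental operator of $(S^*,P^*)$ in the sense of
\cite{BPR}. Its existence is here a consequence of the dilation.

Formula \eqref{fund} also shows that the equivalence in Theorem
\ref{main}(iii) has to be an equivalence of pairs. For
$P=\operatorname{diag}(0,\frac12)$, the unitarily equivalent operators
$S=\operatorname{diag}(1,0)$ and $\tilde S=\operatorname{diag}(0,1)$
both form $\Gamma$-contractions with $P$. They give
$A=\operatorname{diag}(1,0)$ and
$\tilde A=\operatorname{diag}(0,\frac23)$.

\medskip
\noindent\textsf{(II) A characterization of $\Gamma$-contractions.}
Theorem 6.2 of \cite{Sa} follows quickly from the model.

\begin{Corollary}
Let $P$ be a c.n.u.\ contraction on $\clq_P$ and let $S$ commute with
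$P$. Then $(S,P)$ is a $\Gamma$-contraction if and only if $S=X+PX^*$,
where $X=\pr_{\clq_P}(A\oplus U_1)|_{\clq_P}$ for some
$A\in\clb(\cld_{P^*})$ with $w(A)\le1$ and some unitary $U_1$ on
$\clr_P$ commuting with $M_{e^{it}}$.
\end{Corollary}

\begin{proof}
For such $A$ and $U_1$ put $Y=A\oplus U_1$ and
$U=U_1+M_{e^{it}}U_1^*$. Then $(A,U)$ is admissible, and the operator
\[
W=Y+VY^*=(A+A^*M_z)\oplus U
\]
compresses to $X+PX^*$. Every admissible pair arises in this way: take
$U_1=\beta(U,M_{e^{it}})$, where $\beta(s,p)$ is a Borel choice of a
root of $z^2-sz+p$ on $b\Gamma$. Necessity now follows from Theorem
\ref{main}.

Conversely, let $S=X+PX^*$. For $h\in\clh$,
\[
\pr_\clh WV^nh=P^nSh=SP^nh=S\pr_\clh V^nh ,
\]
so $\pr_\clh W=S\pr_\clh$. Hence $q(S,P)=\pr_\clh q(W,V)|_\clh$ for
every polynomial $q$. Since $(W,V)$ extends to a $\Gamma$-unitary,
$\|q(S,P)\|\le\sup_\Gamma|q|$.
\end{proof}

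We assert no uniqueness for $X$, because $U_1$ may be replaced by
$M_{e^{it}}U_1^*$ without changing $U$.

\medskip
\noindent\textsf{(III) General $\Gamma$-contractions.}
Section 3 and Proposition \ref{unique} do not use the assumption that
$P$ is c.n.u. They therefore also prove the Agler--Young dilation
theorem, in the sharper form of \cite{BPR}, for every
$\Gamma$-contraction.

\end{document}
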